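\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\bb}{\bar\beta}

\title{$p$-adic interpolation of the zeros of symmetric power $L$-functions of the cubic Airy family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a cubic polynomial with nonzero quadratic term over a finite field of characteristic $p\equiv 1\pmod 3$. We show that a single $p$-adic analytic family of polynomials, with two parameters, accounts for all but boundedly many zeros of the $k$-th symmetric power $L$-function of the Airy family of $f$, for every $k$ prime to $p$. It follows that the slopes form arithmetic progressions, that the Gouv\^ea--Mazur property holds with a modulus independent of the slope, and that the order of vanishing at the central point is bounded and eventually periodic in $k$.
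\end{abstract}

\section{Introduction}

The subject of this paper is the $p$-adic position of the zeros of the symmetric power $L$-functions of the Airy family, when the prime is fixed and the power grows. The model for this question comes from modular forms. The symmetric power $L$-functions of the Legendre family are essentially Hecke polynomials \cite{Ad}. Gouv\^ea and Mazur \cite{GM} predicted that, in large weight, the number of zeros of slope $\alpha$ depends only on the weight modulo $(p-1)p^{\lceil\alpha\rceil}$. Coleman \cite{Co} proved local constancy, Wan \cite{W1} obtained a modulus $(p-1)p^{O(\alpha^2)}$, and Buzzard and Calegari \cite{BC} showed that the original modulus is too small. Near the boundary of weight space the slopes fall into arithmetic progressions \cite{BK,LWX}, and in many cases they are now known at all weights \cite{LTXZ}. These precise results use automorphic structure which is not available for a general family of exponential sums.

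Let $\Fq$ be a finite field of characteristic $p$, let $\psi$ be a nontrivial additive character, and let $f=c_3x^3+c_2x^2+c_1x+c_0\in\Fq[x]$ with $3c_3\ne0$. For a closed point $t$ of $\mathbb A^1$, the $L$-function of the sums $\sum_x\psi(f(x)+tx)$ has two reciprocal roots $\pi_1(t),\pi_2(t)$. They are the Frobenius eigenvalues of the Airy sheaf $\Ai_f$. Put
\[
M_k(f,T):=\prod_{t\in|\mathbb A^1|}\ \prod_{j=0}^k\bigl(1-\pi_1(t)^{k-j}\pi_2(t)^jT^{\deg t}\bigr)^{-1}.
\]
We fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$. The \emph{slopes} of a polynomial are the $q$-adic valuations of its reciprocal roots.

Haessig and Rojas-Le\'on \cite{HR} computed the degree of $M_k(f,T)$ and its local factor at infinity, for $f$ of any degree less than $p$. They also raised the question of the $p$-adic behavior of its zeros, with the Gouv\^ea--Mazur conjecture as motivation. The literature on this question gives lower bounds for the Newton polygon \cite{H1,HR0} and the corresponding Hodge numbers \cite{SY,Qi}. Lower bounds are also known for Kloosterman families \cite{Ro,H2,Wei}. Such bounds do not locate the zeros: they are compatible with all slopes being equal to $(k+1)/2$.

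Throughout the paper we assume that
\[
p\equiv1\pmod 3\qquad\text{and}\qquad c_2\neq0 .
\]
Constants may depend on $f$ and $q$, but never on $k$. For $p\nmid k$, the function $M_k(f,T)$ is a polynomial, and by \cite[Section 5]{HR}
\begin{equation}\label{degree}
\deg M_k(f,T)=\frac{p-1}{2p}\,k+O(1).
\end{equation}
Let $G_0,G_1$ be the reciprocal roots of the $L$-function of $c_3x^3$. Up to roots of unity they are cubic Gauss sums. Their slopes are $1/3$ and $2/3$, and $G_0G_1=q$.

If $\Ai_f$ were a sum of two sheaves of rank one, then $M_k(f,T)$ would split into $k+1$ factors of bounded degree, one for each monomial $\pi_1^{k-j}\pi_2^j$. In fact $\Sym^k\Ai_f$ is irreducible. Our main result is that such a factorization nevertheless exists $p$-adically, and that it is analytic in both exponents.

\begin{thm}\label{main}
There exist a finite extension $K$ of $\Qp$, an integer $m\geq1$, and polynomials of bounded degree
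\[
W(\mu,\nu;T),\quad P_0(\kappa;T),\quad P_1(\kappa;T)\ \in\ 1+TK[T],
\]
defined for $\mu,\nu\in\Zp$ with $\mu+\nu\in\Zp^\times$ and for $\kappa\in\Zp^\times$, with the following properties. Their coefficients are locally analytic in the parameters. Their Newton polygons are locally constant, and the slopes of $W$ lie in $[0,1/3)$. For every $k\geq2m$ prime to $p$,
\begin{equation}\label{product}
M_k(f,T)=P_0(k;G_0^kT)\;P_1(k;G_1^kT)\prod_{j=m}^{k-m-1}W\bigl(k-j,\,j;\,G_0^{k-j}G_1^jT\bigr).
\end{equation}
\end{thm}

In particular, finitely many values of $k$ determine all the Newton polygons.

\begin{thm}\label{slopes}
There is a power $N$ of $p$ such that the following hold for $k\geq 2m$ prime to $p$.
\begin{enumerate}
\item[(a)] For $k>3\alpha+m$, the multiplicity of the slope $k/3+\alpha$ in $M_k(f,T)$ depends only on $\alpha$ and on $k$ modulo $N$.
\item[(b)] For $m/3\le\alpha<(k-m)/3$, this multiplicity is periodic in $\alpha$ with period $N/3$. Each period contains exactly $N(p-1)/2p$ slopes.
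\item[(c)] Uniformly in $i$ and $k$, the $i$-th slope of $M_k(f,T)$ equals
\[
\frac k3+\frac{2p}{3(p-1)}\,i+O(1).
\]
In particular the slopes divided by $k$ become equidistributed in $[1/3,2/3]$.
\end{enumerate}
\end{thm}

Theorem \ref{main} also controls the zeros themselves. For their multiplicities, the explicit formula argument of Brumer \cite{Br} gives only $O(k/\log k)$. In part (c) below, $\pi_1(t)$ denotes the root of smaller valuation.

\begin{thm}\label{zeros}
Let $k$ run through the positive integers prime to $p$.
\begin{enumerate}
\item[(a)] The multiplicities of the zeros of $M_k(f,T)$ are bounded.
\item[(b)] The order of vanishing of $M_k(f,T)$ at $T=q^{-(k+1)/2}$ is an eventually periodic function of $k$.
\item[(c)] One finite extension of $\Qp$ contains the zeros of all the $M_k(f,T)$, as well as the zeros and poles of all the $L$-functions $\prod_t(1-\pi_1(t)^kT^{\deg t})^{-1}$.
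\end{enumerate}
\end{thm}

After rescaling $T$, the functions in (c) are Dwork's unit root $L$-functions. So (c) answers, for this family, the question that Wan \cite{W2} calls the $p$-adic Riemann hypothesis.

The conditions $c_2\ne0$ and $p\nmid k$ cannot simply be removed. For even $k$ the trivial factor of $M_k(x^3,T)$ has a zero of order at least $\lfloor k/2p\rfloor$ \cite[Section 5]{HR}, and for $p\mid k$ the quadratic term only rescales $T$. We do not treat $p\equiv2\pmod3$ or polynomials of higher degree.

The proof enlarges $\Sym^k$ to a space spanned by monomials $e_0^{\mu-j}e_1^{\nu+j}$ with $j\in\Z$, where both $\mu$ and $\nu$ are $p$-adic. The quadratic term contributes a twist of break $1$ at infinity. This is smaller than the break $3/2$ of the Airy sheaf, so the twist does not dominate the connection. A computation of $p$-curvature shows that it still makes the connection invertible on a suitable circle. As a result, the spectrum of Frobenius on cohomology is either discrete or everything. Discreteness is an open condition on $(\mu,\nu)$, it is invariant under $(\mu,\nu)\mapsto(\mu-1,\nu+1)$, and it holds when $\mu=0$. Hence it holds everywhere.

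Section 2 is standard Dwork theory, as in \cite{Ro,AS,H1}. The subspace $\nu=0$, $j\geq0$ is the infinite symmetric power of \cite{W2,H2}. The idea of carrying information from special weights to their neighbors by continuity is that of \cite{DWX,LWX}. For compact operators we use \cite{Se}.

\section{$p$-adic interpretation of $M_k(f,T)$}

Write $q=p^a$, and normalize $\ord p=1$ and $|p|=1/p$. Let $\gamma$ be a zero of $\sum_{i\ge0}x^{p^i}/p^i$ of valuation $1/(p-1)$. Let $\theta(x)=E(\gamma x)$, where $E\in\Zp[[x]]$ is the Artin--Hasse series. Then
\[
\theta(x)=\exp\bigl(h(x)-h(x^p)\bigr),\qquad h(x)=\sum_{i\geq0}\gamma_ix^{p^i},\qquad \ord\gamma_i=\frac{p^{i+1}}{p-1}-i-1,
\]
with $\gamma_0=\gamma$. Choose $\varpi$ with $\varpi^3=\gamma$. Put $K_0=\Qp(\varpi)$, let $K$ be its unramified extension of degree $a$, and let $\sigma$ be the Frobenius of $K/K_0$. We set
\[
\rho:=|\varpi|^{-1},\qquad\text{so that}\qquad\rho^p=p^{1/3}\rho .
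\]

After multiplying $f$ by a constant we may assume $\psi=\theta(1)^{\mathrm{Tr}}$. Completing the cube and translating $t$ gives
\[
M_k(f,T)=M_k^s(\zeta^kT),\qquad M_k^s(T):=L\bigl(\mathbb A^1,\Sym^k\Ai_{c_3x^3}\otimes\mathcal L_{\psi(st)},T\bigr),
\]
where $s=-kc_2/3c_3$ and $\zeta$ is a $p$-th root of unity. Both $s$ and $\zeta^k$ depend only on $k$ modulo $p$. It is therefore enough to fix $s\in\Fq^\times$ and prove \eqref{product} for $M_k^s$. We will do this for all $k\geq 2m$, with $\mu,\nu,\kappa$ ranging over all of $\Zp$. From now on $c$ and $s$ denote the Teichm\"uller lifts of $c_3$ and $s$.

Let $F=h(cx^3)+h(tx)$, and consider the commuting operators $D_x=\partial_x+\partial_xF$ and $\nabla=\partial_t+\partial_tF$. Suppose $\rho<z<\rho^p$. On the polydisc $|x|\le z$, $|t|\le z^2$, the operator $D_x$ is multiplication by $\gamma(3cx^2+t)$ plus an operator of smaller norm. By Weierstrass division, every analytic function there is congruent modulo the image of $D_x$ to a unique $a_0(t)+a_1(t)x$, and this reduction does not increase norms. So the cokernel of $D_x$ is free with basis $e_0=1$, $e_1=x$. We have $\nabla e_j=\sum_in_{ij}(t)e_i$ with $n_{ij}$ analytic on $|t|<\rho^{2p}$.

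Let $\Psi_x(\sum a_nx^n)=\sum a_{pn}x^n$. The operator
\[
\alpha:=x^{-1}\circ\Psi_x\circ x\,\theta(cx^3)\,\theta(tx)
\]
induces a horizontal map from this cokernel to its pullback under $\sigma$ and $t\mapsto t^p$. Write $\alpha e_j=\sum_iA_{ij}(t)e_i$. At a Teichm\"uller point $t$, the usual product of conjugates of $A(t)$ has as eigenvalues the reciprocal roots of the $L$-function of $c_3x^3+tx$.

\begin{lem}\label{matrix}
The matrix $A$ is analytic on $|t|<\rho^2$, and there $|A_{ij}(t)|\le\rho^{\,j+1-p(i+1)}$. Moreover $A(0)=\mathrm{diag}(g_0,g_1)$, where $\ord g_j=(j+1)/3$ and $N_{K/K_0}(g_j)=G_j$.
\end{lem}

\begin{proof}
Take $z$ slightly less than $\rho$. The series $\theta(cx^3)\theta(tx)$ has norm $1$ on $|x|\le z$, $|t|\le z^2$. Hence $x\alpha(x^j)$ has norm at most $z^{j+1}$ on $|x|\le z^p$, $|t|\le z^2$. Reducing it as above, with $z^p$ and $t^p$ in place of $z$ and $t$, we get $|A_{ij}|z^{p(i+1)}\le z^{j+1}$. Now let $z$ tend to $\rho$.

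At $t=0$ both $\alpha$ and the reduction preserve exponents modulo $3$, since $p\equiv1\pmod3$. So $A(0)$ is diagonal, and the norms of its entries are $G_0$ and $G_1$ in some order. The bound gives $\ord g_j\geq(j+1)/3$, and $G_0G_1=q$ forces equality.
\end{proof}

On the $k$-th symmetric power put $D=\nabla+sh'(st)$ and
\[
\beta_0=\sigma^{-1}\circ\Psi_t\circ\theta(st)\,\Sym^kA,\qquad\beta=t^{-1}\circ\beta_0\circ t .
\]
Then $\beta D=pD\beta_0$. For $1<R<\rho^2$, both $\beta$ and $\beta_0$ are compact on the space of sections over $|t|\le R^p$. Dwork's trace formula reads
\[
M_k^s(T)=\det(1-T\beta^a)\big/\det(1-qT\beta_0^a).
\]
We will see that, for $R$ close to $\rho^2$, the operator $D$ is injective on this space with finite dimensional cokernel. Consequently
\begin{equation}\label{trace}
M_k^s(T)=\det{}_K\bigl(1-T\beta^a\mid\mathrm{coker}\,D\bigr).
\end{equation}

\section{Interpolation of the symmetric powers}

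Let $\mu,\nu\in\Zp$ and $y=e_1/e_0$. We let a Laurent series $\xi=\sum_{i,j\in\Z}\xi_{ij}t^iy^j$ stand for $\xi\,e_0^\mu e_1^\nu$. Denote by $B(R,r)$ the $K$-Banach space of series with $|\xi_{ij}|R^ir^j\to0$, normed by the maximum of these numbers. Write $\xi=\xi^++\xi^-$ for the splitting into terms with $i\geq0$ and with $i<0$, and $B^+(R,r)$ for the subspace where $\xi^-=0$. By the Leibniz rule the connection becomes
\[
D=\partial_t+sh'(st)+(n_{00}+n_{10}y)(\mu-y\partial_y)+(n_{11}+n_{01}y^{-1})(\nu+y\partial_y).
\]
It is bounded on $B(R,r)$ for all $R<\rho^{2p}$ and all $r>0$, and it preserves $B^+(R,r)$. The next result is where we use $s\neq0$.

\begin{prop}\label{invertible}
For $(R,r)$ in a neighborhood of $(\rho^2,\rho)$, and for all $\mu,\nu\in\Zp$, the operator $D$ is invertible on $B(R,r)$. Its inverse is a norm limit of polynomials in $D$, $t$ and $t^{-1}$.
\end{prop}

\begin{proof}
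First let $(R,r)=(\rho^2,\rho)$. Put $X=\varpi x$ and $\tau=\varpi^2t$. In this proof we replace $e_1$ by $\varpi e_1$, divide $D_x$ by $\varpi$, and divide $\nabla$ and $D$ by $\varpi^2$. All operators then have coefficients in $\mathcal O_K$. Since $\ord(p^i\gamma_i/\gamma^{p^i})=p^i-1$, modulo $p$ we have
\[
D_x\equiv\partial_X+3cX^2+\tau,\qquad\nabla\equiv\partial_\tau+X,\qquad D\equiv\nabla+\varepsilon,\quad\text{where }\varepsilon=\varpi s .
\]
By division modulo $p$ and lifting, the cokernel of $D_x$ on $\mathcal O_K\langle\tau,X\rangle$ is free over $\mathcal O_K\langle\tau\rangle$ with basis $1,X$. We may therefore compute the connection modulo $p$ from these formulas.

Modulo $p$ we have $\nabla^p=X^p$. As $p\geq7$, Jacobson's formula gives $D_x^p=(3cX^2+\tau)^p$, and this acts as zero on the cokernel. So the $p$-curvature $\nabla^p$ acts on $e_0,e_1$ by a matrix whose square is the scalar $(-\tau/3c)^p$. It follows that
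\begin{equation}\label{curvature}
\nabla^{p^2}\equiv Z\nabla^p\pmod p,\qquad Z:=(-\tau/3c)^{p(p-1)/2},
\end{equation}
on $e_0$ and $e_1$. Extend $\nabla$ to a derivation of $(\mathcal O_K/p)[\tau^{\pm1},e_0^{\pm1},e_1^{\pm1}]$. Both sides of \eqref{curvature} are then derivations which kill $\tau$, so \eqref{curvature} holds on the whole ring. Since $D$ modulo $p$ depends only on $\mu,\nu$ modulo $p$, it holds on the unit ball of $B(\rho^2,\rho)$ for all $\mu,\nu$. Hence
\[
D^{p^2}-ZD^p\equiv D^{p^2}-D^pZ\equiv\varepsilon^{p^2}-\varepsilon^pZ\pmod p .
\]
Now $Z$ is an isometry and $0<\ord\varepsilon^p=\frac{p}{3(p-1)}<1$. So the two operators
\[
1+\varepsilon^{-p}Z^{-1}(D^{p^2-1}-ZD^{p-1})\,D,\qquad 1+\varepsilon^{-p}D\,(D^{p^2-1}-D^{p-1}Z)Z^{-1}
\]
have norm at most a constant less than $1$.

Consider the supremum over $\mu,\nu$ of the logarithms of their norms on $B(R,r)$. It is finite near $(\rho^2,\rho)$. It is also a supremum of affine functions of $(\log R,\log r)$, so it is convex, and hence continuous. The norms therefore remain less than $1$ in a neighborhood, and geometric series give a left and a right inverse of $D$.
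\end{proof}

Fix $R$ with $1<R<\rho^2$ so that $(R,\rho)$ is interior to this neighborhood. Put
\[
u_0=(A_{00}+A_{10}y)/g_0,\qquad u_1=(A_{11}+A_{01}y^{-1})/g_1 .
\]
By Lemma \ref{matrix}, $u_i-1$ is bounded by $1$ on $|t|<\rho^2$, $|y|=\rho^p$, and it vanishes at $t=0$. So it has norm less than $1$ in $B(R,\rho^p)$. Choose $r_-<\rho<r_+<\rho^p$ so close to $\rho$ that, for all $r\in[r_-,r_+]$, Proposition \ref{invertible} applies to $B(R,r)$ and $u_i-1$ has norm less than $1$ in $B(R,p^{1/3}r)$. Then
\[
\cA\xi:=\theta(st)\,u_0^\mu u_1^\nu\;\xi\Bigl(t,\ \frac{g_1u_1}{g_0u_0}\,y\Bigr)
\]
is an isometric isomorphism $B(R,r)\to B(R,p^{1/3}r)$. Its inverse is built from $A^{-1}$ in the same way. We now put
\[
\beta_0=\sigma^{-1}\Psi_t\,\cA,\qquad\phi_0=\cA^{-1}\circ(t\mapsto t^p)\circ\sigma,\qquad\beta=t^{-1}\beta_0\,t,\qquad\phi=t^{-1}\phi_0\,t .
\]
Here $\beta_0$ and $\beta$ map $B(R,r)$ to $B(R^p,p^{1/3}r)$, while $\phi_0$ and $\phi$ go back. All four preserve $B^+$, and
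\[
\beta_0\phi_0=\beta\phi=1,\qquad\beta D=pD\beta_0,\qquad D\phi_0=p\,\phi D .
\]
For integers $\mu,\nu$ the last two relations express that $A$ is horizontal, and they follow in general by continuity. They show that $D$ is also invertible on $B(R^p,p^{1/3}r)$, with inverse $p\beta_0D^{-1}\phi$.

We record how these spaces are related to each other and to $\Sym^k$.

\emph{Shifts.} Multiplication by $y$ identifies the space with parameters $(\mu-1,\nu+1)$ with the space with parameters $(\mu,\nu)$. It respects $D$, and it changes $\cA$ by the constant factor $g_1/g_0$.

\emph{Subspaces.} If $\nu\in\Z$, the monomials in which $e_1$ has a nonnegative exponent span a closed subspace. It is stable under $D$ and $\cA^{\pm1}$, and so also under $D^{-1}$. The same holds for $e_0$ if $\mu\in\Z$. If both are integers and $\mu+\nu=k\geq0$, the intersection of the two subspaces is $\Sym^k$. On it we have $\cA=g_0^{-\mu}g_1^{-\nu}\theta(st)\Sym^kA$.

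Fix $R^p<S<S'<\rho^{2p}$. For $\omega$ in $B^+(R,r)$ or in $B^+(R^p,p^{1/3}r)$, define
\begin{equation}\label{projector}
\Pi\omega:=\omega-D\bigl((D^{-1}\omega)^+\bigr)=D\bigl((D^{-1}\omega)^-\bigr).
\end{equation}
By the first expression, $\Pi$ is a bounded projector on $B^+$ with kernel $DB^+$. So its image may be identified with the cokernel of $D$. The norm of a series in negative powers of $t$ decreases as $|t|$ grows. By the second expression, $\Pi$ therefore maps boundedly into $B^+(S',r)$, respectively $B^+(S',p^{1/3}r)$.

\begin{lem}\label{agree}
The inverses of $D$ on all the spaces $B(R,r)$ and $B(R^p,p^{1/3}r)$, for $r\in[r_-,r_+]$, agree on every monomial. Moreover $\Pi\phi\beta=\Pi$ on $B^+(R,r)$.
\end{lem}

\begin{proof}
Both statements can be tested on a monomial, and all coefficients involved are continuous in $(\mu,\nu)$. For a dense set of $(\mu,\nu)$ the monomial lies in some $\Sym^k$. We may therefore work in $\Sym^k$, where $r$ plays no role. Let $V_R$ and $V_{R^p}$ be the cokernels of $D$ on $B^+(R)$ and $B^+(R^p)$.

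On $\Sym^k$ the projector $\Pi$ is compact, so both cokernels are Hausdorff and finite dimensional. The restriction $V_{R^p}\to V_R$ has dense image, so it is onto. The map $\beta:V_R\to V_{R^p}$ is onto because $\beta\phi=1$. Hence both maps are bijective. In particular $\phi\beta=1$ on $V_R$, which is the second statement.

Now let $\xi\in B(R)$ be such that $D\xi$ is a monomial. Then $\xi^-\in B(R^p)$, so $D\xi^+=D\xi-D\xi^-$ lies in $B^+(R^p)$. Its class vanishes in $V_R$, and hence in $V_{R^p}$. Since $D$ is injective on $B(R)$, we get $\xi^+\in B^+(R^p)$. Thus $\xi\in B(R^p)$, which is the first statement.
\end{proof}

So $\Pi$ is given by a single matrix in the monomial basis. This matrix is bounded from $B^+(S,r)$ to $B^+(S',r)$ for $r=r_-$ and for $r=p^{1/3}r_+$, and therefore for all $r$ in between. For such $r$ put
\[
H(r):=\Pi B^+(S,r).
\]
If $r_1<r<r_2$, the inclusion of $B^+(S',r_1)\cap B^+(S',r_2)$ in $B^+(S,r)$ is compact. Also, $D$ is affine in $(\mu,\nu)$, and $u_0^\mu u_1^\nu$ is locally analytic. We have proved the following.

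\begin{prop}\label{spaces}
\begin{enumerate}
\item[(a)] For $r_-\le r_1<r<r_2\le p^{1/3}r_+$, the inclusion $H(r_1)\cap H(r_2)\to H(r)$ is compact.
\item[(b)] For $r\in[r_-,r_+]$, the map $\bb:=\Pi\beta$ is a $\sigma^{-1}$-linear isomorphism $H(r)\to H(p^{1/3}r)$, with inverse $\Pi\phi$.
\item[(c)] The operators $\Pi$, $\beta$ and $\phi$ are locally analytic in $(\mu,\nu)\in\Zp^2$ for the operator norms.
\end{enumerate}
\end{prop}

The same statements hold for the subspaces described above and for the quotients by them, with analyticity in the remaining free parameter. Since $\Pi$ is a projector, passing to $H(r)$ or to $H(r_1)\cap H(r_2)$ keeps the resulting sequences exact.

\section{Factorization of the $L$-function}

Put $H=H(\rho)\cap H(\rho^p)$ and $H'=H(\rho^p)$. There are two maps $H\to H'$: the inclusion $\iota$ and the Frobenius $\bb$. We regard them as $K_0$-linear. Call $\lambda\in\overline{K}_0^\times$ an \emph{eigenvalue} if $\bb-\lambda\iota$ is not bijective after extending scalars to $K_0(\lambda)$. Call $(\mu,\nu)$ \emph{regular} if some $\lambda_0\in\overline{K}_0^\times$ is not an eigenvalue.

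We begin with four one-sided spaces. Let $\kappa\in\Zp$. For $(\mu,\nu)=(\kappa,0)$, let $L$ be the subspace spanned by the monomials $t^iy^j$ with $j\geq0$, and let $L'$ be the quotient by it. For $(\mu,\nu)=(0,\kappa)$, let $U$ be the subspace with $j\le0$, and let $U'$ be the quotient by it.

On $L$ and $U'$ the spaces $H(r)$ shrink as $r$ grows. So $\iota$ is bijective, and $\bb$ is compact by Proposition \ref{spaces}(a). On $U$ and $L'$ the spaces $H(r)$ grow with $r$. So $H=H(\rho)$, the map $\bb$ is bijective, and $\iota$ is compact. In all four cases there are only finitely many eigenvalues with valuation in a bounded interval. The norms of $\iota^{-1}\bb$ in the first case, and of $\bb^{-1}\iota$ in the second, are bounded for $\kappa\in\Zp$. Hence there is an integer $m\geq1$, independent of $\kappa$, such that every eigenvalue satisfies
\begin{equation}\label{onesided}
\ord\lambda>-m/3\ \text{ on $L$ and $U'$},\qquad\ord\lambda<m/3\ \text{ on $U$ and $L'$}.
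\end{equation}

\begin{prop}\label{regular}
Every $(\mu,\nu)\in\Zp^2$ is regular.
\end{prop}

\begin{proof}
Let $b$ be a parameter close to $b_0$. The operator $\Pi_b\Pi_{b_0}+(1-\Pi_b)(1-\Pi_{b_0})$ is invertible, and it identifies the spaces $H,H'$ at $b_0$ with those at $b$. Under this identification $\bb$ and $\iota$ are analytic in $b$. So the set of regular points is open.

This set is invariant under $(\mu,\nu)\mapsto(\mu-1,\nu+1)$. Indeed, the shift multiplies $\bb$ by a constant $g\in K^\times$. After a finite extension of scalars, Hilbert's Theorem 90 conjugates $g\bb$ to $N_{K/K_0}(g)^{1/a}\bb$ without changing $\iota$.

Every point $(0,\kappa)$ is regular, since we can choose $\lambda_0$ that is an eigenvalue on neither $U$ nor $U'$. For any $(\mu,\nu)$, the points $(\mu-j,\nu+j)$ with $j\in\Z$ accumulate at $(0,\mu+\nu)$. So one of them is regular, and then so is $(\mu,\nu)$.
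\end{proof}

Let $\lambda_0$ not be an eigenvalue, and define operators on $H$ by
\[
u=(\bb-\lambda_0\iota)^{-1}\iota,\qquad v=(\bb-\lambda_0\iota)^{-1}\bb=1+\lambda_0u .
\]

\begin{lem}\label{compact}
The operator $uv$ is compact.
\end{lem}

\begin{proof}
We have $\bb u=\iota v$. The left side maps $H$ boundedly into $H(p^{1/3}r_+)$, because $H\subset H(r_+)$. The right side maps $H$ boundedly into $H(\rho)$. Since $\rho<\rho^p<p^{1/3}r_+$, Proposition \ref{spaces}(a) shows that $\iota v:H\to H'$ is compact. Finally, $uv=(\bb-\lambda_0\iota)^{-1}\iota v$.
\end{proof}

Now $\bb-\lambda\iota=(\bb-\lambda_0\iota)(v-\lambda u)$, and
\[
(v-\lambda u)(\lambda v-\lambda_0^2u)=\lambda-(\lambda-\lambda_0)^2uv .
\]
By Riesz theory for $uv$, the resolvent $(v-\lambda u)^{-1}$ is meromorphic on $0<|\lambda|<\infty$, and its poles have finite dimensional spectral subspaces. In particular we may take $\lambda_0\in K_0$.

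For a bounded interval $J$, let $H_J$ be the spectral subspace belonging to the finitely many eigenvalues with $\ord\lambda\in J$. It is the largest finite dimensional subspace of $H$ on which $\bb$ acts with all eigenvalues of valuation in $J$. By this description it is a $K$-subspace. We set
\[
W_J(\mu,\nu;T):=\det{}_K\bigl(1-T\bb^{\,a}\mid H_J\bigr).
\]
The slopes of this polynomial lie in $J$.

\begin{prop}\label{analytic}
The coefficients of $W_J$ are locally analytic on $\Zp^2$, and its Newton polygon is locally constant. The same holds, in the variable $\kappa$, for the polynomials defined in this way from $L$ and from $U$.
\end{prop}

\begin{proof}
Suppose first that $J$ is closed. Work near a parameter $b_0$, with the identifications used in Proposition \ref{regular}. At $b_0$ we have $u=u'\oplus u''$, where $u'$ acts on $H_J$ and $u''$ on a closed complement. The characteristic polynomial of $u'$, evaluated at $u''$, is invertible. So the maps $Y\mapsto u''Y-Yu'$ and $Y\mapsto u'Y-Yu''$ are invertible on the two off-diagonal blocks. By the implicit function theorem, a conjugation analytic in $b$ keeps $u$ block diagonal near $b_0$.

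On the second block, the resolvent at $b_0$ has no pole on the closed annulus $\ord\lambda\in J$, so it is bounded there. Hence this block has no eigenvalue in the annulus for $b$ near $b_0$. On the first block, $\bb$ is an invertible finite matrix which is analytic in $b$. Its Newton polygon is therefore constant near $b_0$. So the first block is $H_J$ for all nearby $b$, and the assertion follows.

For general $J$, apply this to its closure and separate the slopes by Hensel's lemma. The argument for $L$ and $U$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W=W_{[0,1/3)}$. Let $P_0(\kappa;T)$ be the polynomial attached to $L$ and the interval $[-m/3,m/3)$. Let $P_1(\kappa;T)$ be the one attached to $U$ and the same interval. By Proposition \ref{analytic} and the compactness of $\Zp$, they have the stated properties. It remains to prove \eqref{product}.

Let $k\geq2m$. Use the shifts to identify the spaces with parameters $(k-j,j)$, $j\in\Z$, with a single space $I$. Give $I$ the Frobenius which extends that of Section 2 on $\Sym^k$. Its $a$-th power is $G_0^{k-j}G_1^j$ times the operator $\bb^{\,a}$ at $(k-j,j)$. Its slopes are therefore those at $(k-j,j)$ increased by $(k+j)/3$. We have
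\[
I/\Sym^k=L'\oplus U',\qquad L/\Sym^k=U',\qquad U/\Sym^k=L' .
\]
By \eqref{onesided}, all slopes on $L'$ are less than $(k+m)/3$, and all slopes on $U'$ are greater than $(2k-m)/3$. A finite dimensional Frobenius-stable subspace maps to zero in any quotient which has none of its slopes. We apply this in three ranges, using \eqref{trace}.

In the range $[(k+m)/3,(2k-m)/3)$, the spectral subspaces for $I$ and for $\Sym^k$ coincide. This range is the union of the intervals $[(k+j)/3,(k+j+1)/3)$ with $m\le j\le k-m-1$. The $j$-th interval contributes $W(k-j,j;G_0^{k-j}G_1^jT)$.

For slopes less than $(k+m)/3$, the spectral subspaces for $L$ and for $\Sym^k$ coincide. By \eqref{onesided} they contribute $P_0(k;G_0^kT)$.

For slopes at least $(2k-m)/3$, the spectral subspaces for $U$ and for $\Sym^k$ coincide. By \eqref{onesided} they contribute $P_1(k;G_1^kT)$.
\end{proof}

\section{Some consequences}

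We first prove Theorem \ref{slopes}. Choose a power $N$ of $p$ such that the Newton polygons of $W$, $P_0$ and $P_1$ depend only on the parameters modulo $N$. The factors in \eqref{product} have their slopes in disjoint intervals. The slope $k/3+\alpha$ can only come from $P_0$ when $\alpha<m/3$. It can only come from the factor with $j=\lfloor3\alpha\rfloor$ when $m/3\le\alpha<(k-m)/3$. This gives (a), and replacing $j$ by $j+N$ gives the periodicity in (b).

Fix the class of $k$ modulo $N$, and let $e$ be the number of slopes in one period. Then $\deg M_k(f,T)=ek/N+O(1)$, so $e=N(p-1)/2p$ by \eqref{degree}. Hence the number of slopes below $k/3+\alpha$ is $3\alpha(p-1)/2p+O(1)$ for $0\le\alpha\le k/3$. The slopes coming from $P_0$ and $P_1$ are within $m/3$ of $k/3$ and $2k/3$. This gives (c).

\bigskip

We turn to Theorem \ref{zeros}. All reciprocal roots of a given slope belong to one factor of \eqref{product}, and the factors have bounded degree. This proves (a).

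For large $k$, the slope $(k+1)/2$ belongs to the factor with $j=\lfloor(k+3)/2\rfloor$. Since $G_0G_1=q$, the order of vanishing in (b) is that of
\[
\begin{array}{lll}
W(n-1,n+1;T)&\text{at }T=G_1^2q^{-3/2}&\text{if }k=2n,\\[3pt]
W(n-1,n+2;T)&\text{at }T=G_1^3q^{-2}&\text{if }k=2n+1.
\end{array}
\]
These two points do not depend on $n$. The Taylor coefficients of $W$ at them are analytic in $n$ on each of finitely many discs in $\Zp$. By Strassman's theorem, on each disc a coefficient either vanishes identically or has finitely many zeros. So the order of vanishing is constant on each disc outside a finite set. This proves (b).

The field $K$ has only finitely many extensions of any given degree. Let $K'$ be the compositum of those whose degree is at most the largest degree of $W$, $P_0$, $P_1$ and the $M_k(f,T)$ with $k<2m$. Then $K'$ is finite over $\Qp$ and contains the zeros of every $M_k(f,T)$.

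Finally we treat the unit root $L$-functions. As in Section 2, fix $s$ and let $\pi_1(t),\pi_2(t)$ now refer to $c_3x^3+tx$, so that $\pi_1(t)\pi_2(t)=q^{\deg t}$. Enlarge $K'$ in the same way for the polynomials of Section 4, whose parameters range over all of $\Zp$. By Lemma \ref{matrix}, in the basis $e_0,\varpi e_1$ the matrix $A(t)/g_0$ reduces to $\mathrm{diag}(1,0)$ for $|t|\le1$. So $w(t):=\pi_1(t)/G_0^{\deg t}$ is a $1$-unit. Put $\eta=G_1/G_0$ and $\chi(t)=\psi(\mathrm{Tr}_{\Fq(t)/\Fq}\,st)$.

Let $k$ tend to infinity while tending to $\kappa$ in $\Zp$. Then $M_k^s(G_0^{-k}T)$ converges coefficientwise to a series $Z(\kappa,T)$. We compute the limit once from the Euler product and once from \eqref{product}:
\begin{align*}
Z(\kappa,T)&=\prod_t\prod_{j\geq0}\bigl(1-\chi(t)\,w(t)^{\kappa-2j}(\eta^jT)^{\deg t}\bigr)^{-1}\\
&=P_0(\kappa;T)\prod_{j\geq m}W(\kappa-j,j;\eta^jT).
\end{align*}
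By the second expression, $Z(\kappa,T)$ is entire and all its zeros lie in $K'$. By the first,
\[
\prod_t\bigl(1-\chi(t)\,w(t)^\kappa\,T^{\deg t}\bigr)^{-1}=\frac{Z(\kappa,T)}{Z(\kappa-2,\eta T)} .
\]
Taking $\kappa=k$ and $s=-kc_2/3c_3$, and replacing $T$ by $(\zeta G_0)^kT$, gives the $L$-function in (c). There are only finitely many values of $s$, so this completes the proof.

\begin{thebibliography}{99}

\bibitem{Ad} A. Adolphson, \emph{A $p$-adic theory of Hecke polynomials}, Duke Math. J. 43 (1976).

\bibitem{AS} A. Adolphson and S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. 130 (1989).

\bibitem{Br} A. Brumer, \emph{The average rank of elliptic curves I}, Invent. Math. 109 (1992).

\bibitem{BC} K. Buzzard and F. Calegari, \emph{A counterexample to the Gouv\^ea--Mazur conjecture}, C. R. Math. Acad. Sci. Paris 338 (2004).

\bibitem{BK} K. Buzzard and L. Kilford, \emph{The $2$-adic eigencurve at the boundary of weight space}, Compos. Math. 141 (2005).

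\bibitem{Co} R. Coleman, \emph{$p$-adic Banach spaces and families of modular forms}, Invent. Math. 127 (1997).

\bibitem{DWX} C. Davis, D. Wan and L. Xiao, \emph{Newton slopes for Artin--Schreier--Witt towers}, Math. Ann. 364 (2016).

\bibitem{GM} F. Gouv\^ea and B. Mazur, \emph{Families of modular eigenforms}, Math. Comp. 58 (1992).

\bibitem{H1} C. D. Haessig, \emph{$L$-functions of symmetric powers of cubic exponential sums}, J. Reine Angew. Math. 631 (2009).

\bibitem{H2} C. D. Haessig, \emph{$L$-functions of symmetric powers of Kloosterman sums (unit root $L$-functions and $p$-adic estimates)}, Math. Ann. 369 (2017).

\bibitem{HR} C. D. Haessig and A. Rojas-Le\'on, \emph{$L$-functions of symmetric powers of the generalized Airy family of exponential sums}, arXiv:1008.0408.

\bibitem{HR0} C. D. Haessig and A. Rojas-Le\'on, \emph{$L$-functions of symmetric powers of the generalized Airy family of exponential sums: $\ell$-adic and $p$-adic methods}, arXiv:0908.1240.

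\bibitem{LTXZ} R. Liu, N. X. Truong, L. Xiao and B. Zhao, \emph{Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.

\bibitem{LWX} R. Liu, D. Wan and L. Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. 166 (2017).

\bibitem{Qi} Y. Qin, \emph{Hodge numbers of motives attached to Kloosterman and Airy moments}, arXiv:2302.05365.

\bibitem{Ro} P. Robba, \emph{Symmetric powers of the $p$-adic Bessel equation}, J. Reine Angew. Math. 366 (1986).

\bibitem{SY} C. Sabbah and J.-D. Yu, \emph{Hodge properties of Airy moments}, arXiv:2112.13405.

\bibitem{Se} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962).

\bibitem{W1} D. Wan, \emph{Dimension variation of classical and $p$-adic modular forms}, Invent. Math. 133 (1998).

\bibitem{W2} D. Wan, \emph{Dwork's conjecture on unit root zeta functions}, Ann. of Math. 150 (1999).

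\bibitem{Wei} B. Wei, \emph{Symmetric power $L$-functions of a weighted hyper-Kloosterman family}, arXiv:2609.08546.

\end{thebibliography}

\end{document}
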